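\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\acts}{\curvearrowright}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title{Quantitative expansivity without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the directional and polynomial expansivity theorems of Fish and Skinner for ergodic $\Z^d$-actions. A single variance inequality takes the place of the measure increment iteration. The directional theorem then follows from the mean ergodic theorem, and the polynomial theorem needs in addition only Bochner's theorem and an elementary differencing estimate. In both theorems the modulus can be taken to be either $1$ or one fixed integer of at most exponential size.
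\end{abstract}

\maketitle

\section{\textbf{Introduction}}
A theorem of Magyar \cite{Mag} says that if $d\geq 5$ and $E\subset\Z^d$ has positive upper Banach density
\[ d^*(E):=\lim_{N\to\infty}\sup_{t\in\Z^d}\frac{|E\cap(t+[1,N]^d)|}{N^d},\]
then all large multiples of some positive integer $k$ occur as squared distances in $E$. Moreover $k$ can be chosen in terms of the density alone. Bulinski and Fish \cite{BuF} proved a result with the same uniformity for the sets $E-E+P(E-E)$, where $P$ is a non-linear polynomial with $P(0)=0$. Bj\"orklund and Fish \cite{BjF} treated volumes of simplices, with a modulus depending on $E$.

Fish and Skinner \cite{FS} strengthened the last two results by means of two \emph{expansivity theorems}. These say that in an ergodic action $T:\Z^d\acts(X,\mu)$ on a probability space, the translates of a set $A$ along a suitable line, or along a given polynomial, cover almost all of a piece of $X$ whose measure is bounded below. The purpose of this paper is to give simpler proofs of both theorems. The following example shows why one has to pass to a piece of $X$.

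\begin{exam}[\cite{BjF}]\label{Ex: finite}
Let $d\geq2$, let $p$ be prime and let $\Z^d$ act on $(\Z/p\Z)^d$ by translation. The orbit of a point under a cyclic subgroup has normalised measure at most $p^{1-d}\leq 1/2$.
\end{exam}

The relevant pieces are the following, as in \cite{Bu,FS}.

\begin{defn}[$T^k$-ergodic components]\label{Def: components}
Let $T:\Z^d\acts(X,\mu)$ be ergodic and let $k\geq1$. A $k\Z^d$-invariant set of positive measure has at most $k^d$ translates, and they cover $X$ up to a null set, so its measure is at least $k^{-d}$. Modulo null sets, the $\sigma$-algebra of $k\Z^d$-invariant sets is therefore finite. The measures $\mu(\,\cdot\mid C)$, where $C$ runs over its atoms, are the \emph{$T^k$-ergodic components} of $\mu$.
\end{defn}

Throughout, $\delta$ and $\varepsilon$ lie in $(0,1]$, which is no loss of generality. A vector in $\Z^d$ is \emph{primitive} if its coordinates have greatest common divisor $1$. In \cite{FS} the expansivity theorems are stated with the conclusion $k\leq k_0$. We prove them with the more precise conclusion $k\in\{1,K\}$.

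\begin{thmAlph}[Directional expansivity]\label{Thm: directional}
Put $M=\lceil 9(\delta\varepsilon)^{-4}\rceil$ and $K=M!$. If $T:\Z^d\acts(X,\mu)$ is ergodic and $\mu(A)\geq\delta$, then there are $k\in\{1,K\}$, a $T^k$-ergodic component $\nu$ of $\mu$ and a primitive $v\in\Z^d$ with
\[\nu(A)\geq\mu(A)\quad\text{and}\quad \nu\Big(\bigcup_{n\in\Z}T^{nv}A\Big)>1-\varepsilon.\]
\end{thmAlph}

In this formulation $K$ has to be exponentially large in a power of $1/\delta$. Indeed, when $d\geq2$ and $\varepsilon\leq1/2$, Example \ref{Ex: finite} forces every prime $p\leq\delta^{-1/d}$ to divide $K$. The combinatorial consequence of Theorem \ref{Thm: directional} drawn in \cite{FS} now takes the following form.

\begin{thmAlph}[Volumes of simplices]\label{Thm: simplices}
Let $d\geq2$. There is a positive integer $k=k(d,\delta)\leq\exp(C\delta^{-C})$, with $C=C(d)$, such that whenever $E\subset\Z^d$ has $d^*(E)\geq\delta$, every multiple of $k$ is the signed volume of a $d$-simplex with vertices in $E$.
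\end{thmAlph}

The second expansivity theorem and its consequence concern polynomials with integer coefficients.\footnote{Theorem \ref{Thm: polynomial} for an integer-valued $P$ follows by applying it to $P(mn)$, where $m$ is a common denominator of the coefficients.}

\begin{thmAlph}[Polynomial expansivity]\label{Thm: polynomial}
Let $P:\Z^r\to\Z^d$ be an integer polynomial with $P(0)=0$ whose $d$ components are linearly independent. There is a positive integer $K=K(P,\delta,\varepsilon)\leq\exp(C(\delta\varepsilon)^{-C})$, with $C=C(P)$, for which the following holds. If $T:\Z^d\acts(X,\mu)$ is ergodic and $\mu(A)\geq\delta$, then there are $k\in\{1,K\}$ and a $T^k$-ergodic component $\nu$ of $\mu$ with
\[\nu(A)\geq\mu(A)\quad\text{and}\quad \nu\Big(\bigcup_{n\in\Z^r}T^{P(n)}A\Big)>1-\varepsilon.\]
\end{thmAlph}

\begin{thmAlph}[Polynomial Bogolyubov theorem]\label{Thm: Bogolyubov}
Let $P:\Z^d\to\Z^d$ be an integer polynomial with $P(0)=0$ such that every non-trivial linear combination of its components has degree at least $2$. There is a positive integer $k=k(P,\delta)\leq\exp(C\delta^{-C})$, with $C=C(P)$, such that $k\Z^d\subset E-E+P(E-E)$ whenever $E\subset\Z^d$ has $d^*(E)\geq\delta$.
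\end{thmAlph}

The proofs of Theorems \ref{Thm: directional} and \ref{Thm: polynomial} in \cite{FS} have three stages. First, $A$ is shown to expand if its spectral measure gives little mass to the non-zero rationals of small denominator. For lines this uses the haystacks of \cite{BjF}. For polynomials it uses Weyl's equidistribution theorem, Hua's bound on complete exponential sums and a Smith normal form computation. Second, an eigenfunction expansion turns large rational mass into a component on which $A$ is denser. Third, the argument is restarted on that component and iterated. Related iterations appear in \cite{Bu,BuF}.

The closest later work is that of Cullman and Skinner \cite{CS} on the directional case. They replace haystacks by an average over all vectors in a large box, but keep the spectral criterion and the iteration. Their argument also gives an exponential bound on $k$, and it produces a set of good directions of lower density close to $1$, a refinement which we do not pursue.

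Our approach is to study the set $B$ which the translates of $A$ fail to cover. Working only in the original system, we show that $A$ and $B$ remain nearly disjoint after $1_A$ is averaged over a subgroup of bounded index. One inequality, Lemma \ref{Lem: selection}, then selects a component on which $A$ is dense and $B$ is small. As a result there is no iteration, and eigenfunctions, haystacks and Hua's bound are not needed. The directional proof uses no spectral theory at all. In the polynomial proof we adapt the subgroup to the coefficients of $P$, so that only the leading coefficient of an exponential sum ever has to be examined. This is also the source of the explicit bounds in Theorems \ref{Thm: polynomial} and \ref{Thm: Bogolyubov}.

Several ingredients come from earlier work. Averaging over directions in a box is the idea of \cite{CS} mentioned above. The reduction to one variable is Kronecker's substitution, used for the same purpose in \cite{FS}. Lemma \ref{Lem: Weyl} is a weak form of Weyl's classical estimate (compare \cite[Section 4]{GT}), and we include its proof. Passing to dilates of a polynomial, and averaging or pigeonholing over several scales, are familiar from work on van der Corput sets and polynomial recurrence \cite{KMF,Sl,LM}. The second step in the proof of Lemma \ref{Lem: selection} is a second moment bound in the spirit of \cite[Lemma 3.2]{BjF}.

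The proofs of Theorems \ref{Thm: directional} and \ref{Thm: polynomial} occupy Sections \ref{Sec: selection}--\ref{Sec: directional} and use no result from the papers just cited. We do not revisit the counterexamples of \cite{FS}.

\section{\textbf{Deduction of the combinatorial theorems}}
The deductions in this section follow \cite{BjF,FS} and are included to track the bounds. They use the ergodic form of Furstenberg's correspondence principle.

\begin{pro}[Correspondence principle \cite{BFM}]\label{Prop: FCP}
For $E\subset\Z^d$ with $d^*(E)>0$ there are an ergodic action $T:\Z^d\acts(X,\mu)$ and a set $A\subset X$ with $\mu(A)=d^*(E)$ such that $\mu(\bigcap_{v\in F}T^vA)\leq d^*(\bigcap_{v\in F}(E+v))$ for all finite $F\subset\Z^d$.
\end{pro}

Note that the measure $\nu$ in Theorems \ref{Thm: directional} and \ref{Thm: polynomial} is $K\Z^d$-invariant and absolutely continuous with respect to $\mu$, whichever value $k$ takes.

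\begin{proof}[Proof of Theorem \ref{Thm: Bogolyubov} via Theorem \ref{Thm: polynomial}]
Apply Proposition \ref{Prop: FCP} to $E\times E\subset\Z^{2d}$, so that $\mu(A)\geq\delta^2$. The polynomial $\widetilde P(n)=(-P(n),n)$ has linearly independent components. Apply Theorem \ref{Thm: polynomial} to it with both parameters equal to $\delta^2$. For $m\in\Z^d$, the set $\bigcup_nT^{(Km,0)+\widetilde P(n)}A$ has $\nu$-measure greater than $1-\delta^2$, so it meets $A$ in positive measure. Hence $Km-P(n)$ and $n$ both lie in $E-E$ for some $n$, and we may take $k=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: simplices} via Theorem \ref{Thm: directional}]
Take $A$ from Proposition \ref{Prop: FCP}, put $R=\lceil2/\delta\rceil$ and apply Theorem \ref{Thm: directional} with $\varepsilon=1/(dR^2)$. The $\nu$-measures of the sets $T^{iKv}A$, $0\leq i<R$, add up to at least $2$, so those of their pairwise intersections add up to at least $1$. Thus $\nu(A\cap T^{mKv}A)\geq R^{-2}$ for some $1\leq m<R$.

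Let $v_2,\ldots,v_d\in\Z^d$. Each set $\bigcup_nT^{nv+Kv_i}A$ has $\nu$-measure greater than $1-\varepsilon$, and $(d-1)\varepsilon<R^{-2}$. So there are integers $n_2,\ldots,n_d$ with
\[\mu\Big(A\cap T^{mKv}A\cap\bigcap_{i=2}^dT^{n_iv+Kv_i}A\Big)>0.\]
Hence $E$ contains points $x$, $x-mKv$ and $x-n_iv-Kv_i$ for $2\leq i\leq d$. They span a simplex of signed volume $(-1)^dmK^d\det(v,v_2,\ldots,v_d)/d!$. As $v$ is primitive, the determinant can be made equal to any integer, and we may take $k=R!\,K^d$.
\end{proof}

\section{\textbf{The selection argument}}\label{Sec: selection}
We write $T^vf=f\circ T^{-v}$, so that $T^v1_A=1_{T^vA}$. Norms and inner products are those of $L^2(X,\mu)$. For a subgroup $\Lambda\leq\Z^d$, let $\Pi_\Lambda$ be the orthogonal projection onto the $\Lambda$-invariant functions. It is a conditional expectation, so it preserves integrals and non-negativity.

The next two propositions say that, for a suitable $\Lambda$ of bounded index, $\Pi_\Lambda1_A$ has small integral over the uncovered set.

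\begin{pro}\label{Prop: directional}
Let $T:\Z^d\acts(X,\mu)$ be measure preserving, let $A\subset X$ and let $M$ be a positive integer. There is a primitive $v\in\Z^d$ such that $B=X\setminus\bigcup_{n\in\Z}T^{nv}A$ satisfies
\[\int_B\Pi_{M!\Z^d}1_A\,d\mu<M^{-1/2}.\]
\end{pro}

\begin{pro}\label{Prop: polynomial}
Let $P$ be as in Theorem \ref{Thm: polynomial} and let $\eta\in(0,1]$. There is a positive integer $K=K(P,\eta)\leq\exp(C\eta^{-C})$, with $C=C(P)$, for which the following holds. If $T:\Z^d\acts(X,\mu)$ is measure preserving, $A\subset X$ and $B=X\setminus\bigcup_{n\in\Z^r}T^{P(n)}A$, then some subgroup $\Lambda$ with $K\Z^d\leq\Lambda\leq\Z^d$ satisfies
\[\int_B\Pi_\Lambda1_A\,d\mu<2\eta.\]
\end{pro}

An estimate of this kind is already enough to find the component.

\begin{lem}[Selection]\label{Lem: selection}
Let $T:\Z^d\acts(X,\mu)$ be ergodic, let $K$ be a positive integer and let $K\Z^d\leq\Lambda\leq\Z^d$. Suppose that $A,B\subset X$ satisfy $\mu(A)\geq\delta$ and
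\[\int_B\Pi_\Lambda1_A\,d\mu<\frac{\delta^2\varepsilon^2}{3}.\]
Then there are $k\in\{1,K\}$ and a $T^k$-ergodic component $\nu$ of $\mu$ with $\nu(A)\geq\mu(A)$ and $\nu(B)<\varepsilon$.
\end{lem}

\section{\textbf{Proofs of Theorems \ref{Thm: directional} and \ref{Thm: polynomial}}}
\begin{proof}[Proof of Theorem \ref{Thm: directional} via Proposition \ref{Prop: directional} and Lemma \ref{Lem: selection}]
Our choice of $M$ gives $M^{-1/2}\leq\delta^2\varepsilon^2/3$. Take $v$ and $B$ from the proposition and apply the lemma with $\Lambda=K\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: polynomial} via Proposition \ref{Prop: polynomial} and Lemma \ref{Lem: selection}]
Take $K$, $B$ and $\Lambda$ from the proposition with $\eta=\delta^2\varepsilon^2/6$ and apply the lemma.
\end{proof}

\section{\textbf{$T^k$-ergodic components and variance}}
\begin{proof}[Proof of Lemma \ref{Lem: selection}]
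Write $a=\mu(A)$, $g=\Pi_\Lambda1_A$ and $t=\int_Bg\,d\mu$, and suppose that the conclusion fails. We compare two estimates for the variance of $g$.

Failure for $k=K$ implies that every $T^K$-ergodic component $\nu=\mu(\,\cdot\mid C)$ satisfies
\[\nu(B)\geq\varepsilon\,(\nu(A)-a).\]
Indeed, either the right hand side is negative, or $\nu(A)\geq a$ and so $\nu(B)\geq\varepsilon$. The function $g$ is $K\Z^d$-invariant, so it equals a constant $g_C\geq0$ on each atom $C$. Multiply the inequality by $g_C\,\mu(C)$ and sum over $C$. Since $\int g1_A\,d\mu=\int g^2\,d\mu$ and $\int g\,d\mu=a$, we obtain
\begin{equation}\label{eq: variance small}
t\geq\varepsilon\int g\,(1_A-a)\,d\mu=\varepsilon\int(g-a)^2\,d\mu.
\end{equation}

Failure for $k=1$ means that $\mu(B)\geq\varepsilon$, and so
\begin{equation}\label{eq: variance large}
\int(g-a)^2\,d\mu\geq\int_B(a^2-2ag)\,d\mu\geq\delta^2\varepsilon-2t.
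\end{equation}
Together \eqref{eq: variance small} and \eqref{eq: variance large} give $3t\geq(1+2\varepsilon)t\geq\delta^2\varepsilon^2$, contrary to the hypothesis.
\end{proof}

\section{\textbf{The polynomial estimate}}
Let $\T=\R/\Z$ and $e(x)=\exp(2\pi ix)$. For $\phi:\Z\to\T$ put
\[s(\phi):=\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Ne(\phi(n))\Big|.\]

\begin{lem}\label{Lem: Weyl}
For $D\geq1$ and $\eta\in(0,1]$ there is a positive integer $L=L(D,\eta)\leq\exp(C\eta^{-C})$, with $C=C(D)$, for which the following holds. If $\phi(n)=\theta_in^i+\dots+\theta_0$ has coefficients in $\T$, where $1\leq i\leq D$ and $L\theta_i\neq0$, then $s(\phi)\leq\eta$.
\end{lem}
\begin{proof}
If $i=1$ then $s(\phi)=0$ by summing a geometric series, so we may take $L(1,\eta)=1$. For $D\geq2$ define inductively
\[H=\lceil2/\eta^2\rceil,\qquad L'=L(D-1,\eta^2/2),\qquad L=(DH)!\,L'.\]
The bound on $L$ follows from this recursion. Let $2\leq i\leq D$. For distinct $h,h'\in\{1,\ldots,H\}$, the polynomial $\phi_{h,h'}(n)=\phi(n+h)-\phi(n+h')$ has leading term $i(h-h')\theta_in^{i-1}$. As $L'i(h-h')$ divides $L$, we have $L'i(h-h')\theta_i\neq0$, and so $s(\phi_{h,h'})\leq\eta^2/2$ by induction. Replacing $e(\phi(n))$ by $\frac1H\sum_{h=1}^He(\phi(n+h))$ does not change the limsup defining $s(\phi)$. The Cauchy--Schwarz inequality in $n$ then gives
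\[s(\phi)^2\leq\frac1{H^2}\sum_{h,h'=1}^Hs(\phi_{h,h'})\leq\frac1H+\frac{\eta^2}{2}\leq\eta^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: polynomial}]
Fix an integer $b>\deg P$ and write
\[Q(n):=P(n,n^b,\ldots,n^{b^{r-1}})=c_1n+\dots+c_Dn^D,\qquad c_i\in\Z^d.\]
Distinct monomials of $P$ become distinct powers of $n$, so the components of $Q$ are linearly independent. Equivalently, $c_1,\ldots,c_D$ span $\R^d$, so they generate a subgroup of some finite index $q$ in $\Z^d$. Put
\[L=L(D,\eta),\qquad J=\lceil D/\eta^2\rceil,\qquad K=qL^{DJ}.\]
Then $K$ obeys the stated bound. For $0\leq j<J$ let $\Lambda_j$ be the subgroup generated by the coefficients $L^{ij}c_i$ of $Q(L^jn)$. We have $\Lambda_j\supset L^{DJ}\Lambda_0\supset K\Z^d$, and we will show that one of the $\Lambda_j$ works.

For $\alpha\in\T^d$ define
\[S_{j,N}(\alpha):=\frac1N\sum_{n=1}^Ne(Q(L^jn)\cdot\alpha),\qquad \Delta_j(\alpha):=\limsup_{N\to\infty}\big|S_{j,N}(\alpha)-1_{\Lambda_j^\perp}(\alpha)\big|,\]
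where $\Lambda_j^\perp\subset\T^d$ is the annihilator of $\Lambda_j$. We claim that
\begin{equation}\label{eq: few bad scales}
\sum_{j=0}^{J-1}\Delta_j(\alpha)^2\leq J\eta^2+D\quad\text{for every }\alpha\in\T^d.
\end{equation}
The coefficients of $Q(L^jn)\cdot\alpha$ are $\theta_{i,j}=L^{ij}c_i\cdot\alpha\in\T$. They all vanish exactly when $\alpha\in\Lambda_j^\perp$, and in that case $\Delta_j(\alpha)=0$. Otherwise $\Delta_j(\alpha)\leq1$, and Lemma \ref{Lem: Weyl} gives $\Delta_j(\alpha)\leq\eta$ unless the highest non-zero coefficient satisfies
\[\theta_{i,j}\neq0=L\theta_{i,j}.\]
For each $i$ this can happen for at most one $j$, since it forces $\theta_{i,j'}=0$ for all $j'>j$. So there are at most $D$ exceptional values of $j$, which proves \eqref{eq: few bad scales}.

By Bochner's theorem there is a measure $\sigma$ on $\T^d$, of total mass $\mu(A)\leq1$, with $\langle T^v1_A,1_A\rangle=\int e(v\cdot\alpha)\,d\sigma(\alpha)$ for all $v\in\Z^d$. Thus $T^v1_A\mapsto e(v\cdot\alpha)$ extends to a linear isometry from the closed span of the translates of $1_A$ into $L^2(\sigma)$. Averaging over $v\in\Lambda_j$ and using the mean ergodic theorem, we see that it sends $\Pi_{\Lambda_j}1_A$ to $1_{\Lambda_j^\perp}$.

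Let $t_j=\langle\Pi_{\Lambda_j}1_A,1_B\rangle$. Every value of $Q$ is a value of $P$, so $1_B$ is orthogonal to every $T^{Q(n)}1_A$. Hence for all $N$,
\[t_j^2\leq\Big\|\frac1N\sum_{n=1}^NT^{Q(L^jn)}1_A-\Pi_{\Lambda_j}1_A\Big\|^2=\int\big|S_{j,N}-1_{\Lambda_j^\perp}\big|^2\,d\sigma.\]
The integrands are bounded by $1$, so Fatou's lemma gives $t_j^2\leq\int\Delta_j^2\,d\sigma$. By \eqref{eq: few bad scales} we get $\sum_jt_j^2\leq J\eta^2+D\leq2J\eta^2$, and therefore $t_j<2\eta$ for some $j$.
\end{proof}

\section{\textbf{The directional estimate}}\label{Sec: directional}
\begin{proof}[Proof of Proposition \ref{Prop: directional}]
Let $g=\Pi_{M!\Z^d}1_A$ and $f=g-1_A$. Since $g$ is the closest $M!\Z^d$-invariant function to $1_A$, we have $\|f\|\leq\|\frac12-1_A\|=\frac12$. If $0<|m|<M$ then $m$ divides $M!$, so $f$ is orthogonal to all $m\Z^d$-invariant functions. By the mean ergodic theorem, the average of $\langle T^{mw}f,f\rangle$ over $w\in\{1,\ldots,N\}^d$ then tends to $0$ as $N\to\infty$. Consequently only the diagonal terms survive when we expand the square in
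\[\lim_{N\to\infty}\frac1{N^d}\sum_{w\in\{1,\ldots,N\}^d}\Big\|\frac1M\sum_{n=1}^MT^{nw}f\Big\|^2=\frac{\|f\|^2}{M}<\frac1M.\]
So there is $w\neq0$ with $\|\frac1M\sum_{n=1}^MT^{nw}f\|<M^{-1/2}$. Let $v$ be a primitive vector of which $w$ is a multiple. The set $B=X\setminus\bigcup_nT^{nv}A$ is disjoint from $A$ and invariant under $T^w$, whence
\[\int_Bg\,d\mu=\langle f,1_B\rangle=\Big\langle\frac1M\sum_{n=1}^MT^{nw}f,\,1_B\Big\rangle<M^{-1/2}.\qedhere\]
\end{proof}

\end{document}
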